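\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A short proof of uniformity in Mordell--Lang for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov, Gao, and Habegger proved that a curve of genus $g\ge 2$ over a
number field of degree at most $d$ has at most $c(g,d)^{1+\rho}$ rational
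points, where $\rho$ is the Mordell--Weil rank of its Jacobian. We deduce
their theorem from Vojta's inequality and textbook results, without
functional transcendence, equidistribution, or Arakelov theory. The
non-degeneracy statement for which they used the mixed Ax--Schanuel theorem
is obtained by differentiating one identity with respect to $\bar z$. Working
with pointed curves also removes the need for Mumford's inequality and for a
separate treatment of curves of small height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a curve of genus $g$ is always smooth, projective, and
geometrically connected, and $g\ge 2$. Faltings~\cite{Fal83} showed that such
a curve $C$ over a number field $F$ has only finitely many $F$-points.
Mazur~\cite{Maz86,Maz00} asked whether their number admits a bound that sees
$C$ only through its genus and the Mordell--Weil rank of its Jacobian
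$\jac(C)$. Our purpose is to give a short proof of the answer found by
Dimitrov, Gao, and Habegger \cite[Theorem~1.1]{DGH21}.

\begin{theorem}\label{thm:main}
For all integers $g\ge 2$ and $d\ge 1$ there is $c=c(g,d)\ge 1$ such that
\[
  \#C(F)\le c^{1+\rho},\qquad \rho=\operatorname{rank}\jac(C)(F),
\]
for every number field $F$ with $[F:\QQ]\le d$ and every curve $C$ of genus
$g$ over $F$.
\end{theorem}

All known proofs, including the present one, start from Vojta's
inequality~\cite{Voj91}, which was developed further by Bombieri~\cite{Bom90},
de Diego~\cite{dD97}, and R\'emond~\cite{Rem00a,Rem00b}. Together with
Mumford's inequality~\cite{Mum65} it controls the points whose height is large
compared with that of $C$. The problem is to count the remaining points. The
bounds of R\'emond and David--Philippon~\cite{DP02} for these depend on the
height of $C$.

There are three earlier ways to remove this dependence. The original proof
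\cite{DGH21} rests on Gao's non-degeneracy theorem~\cite{Gao20a}, and through
it on o-minimality and the mixed Ax--Schanuel theorem~\cite{Gao20b}. Yuan's
proof~\cite{Yua21} uses adelic line bundles on quasi-projective varieties and
the results of Zhang, Cinkir, and de Jong on the admissible pairing.
Yu--Yuan--Zhou~\cite{YYZ26} gave an explicit version of this approach, based
on a detailed study of Arakelov Green functions. Finally,
Lin--Lu--Yap~\cite{LLY26} obtain the required height gap from a Bogomolov
theorem over globally valued fields, using Arakelov geometry over adelic
curves. The later works prove more than Theorem~\ref{thm:main}. In particular,
$c$ can be taken independent of $d$, as K\"uhne~\cite{Kuh21} first showed. We
do not reprove that refinement.

Our argument also gives the second theorem of Dimitrov, Gao, and Habegger
\cite[Theorem~1.2]{DGH21}. Let $\iota$ be a projective immersion, over
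$\Qbar$, of the coarse moduli space of principally polarized abelian varieties
of dimension $g$, and let $h$ be the absolute logarithmic Weil height.

\begin{theorem}\label{thm:finiterank}
There are $c_1,c_2\ge 1$, depending only on $g$ and $\iota$, such that
\[
  \#\bigl((C(\Qbar)-P_0)\cap\Gamma\bigr)\le c_2^{1+\rho}
\]
whenever $C$ is a curve of genus $g$ over $\Qbar$ with
$h(\iota([\jac(C)]))\ge c_1$, $P_0\in C(\Qbar)$, and
$\Gamma\subseteq\jac(C)(\Qbar)$ is a subgroup of finite rank $\rho$.
\end{theorem}

Two substantial results are quoted: Vojta's inequality in the form given by
R\'emond in 2000 (Theorem~\ref{thm:vojta}), and Siu's numerical criterion for
bigness (stated before Lemma~\ref{lem:siu}). Otherwise we need only the basic
theory of heights, Jacobians, and moduli of curves, including the theorems of
Northcott and Torelli.

\subsection{N\'eron--Tate distance and the height of a pointed curve}
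\label{ss:pointed}

Fix $g$ and a primitive cube root of unity $\zeta_3$. Let $\MM$ be the fine
moduli space of curves of genus $g$ with symplectic level-$3$-structure, and
$p\colon\fC\to\MM$ the universal curve; see \cite[Theorem~1.8]{OS80}. Both are
quasi-projective over $\QQ(\zeta_3)$, and we fix an immersion
$\fC\subseteq\PP^r$ over this field. For $P\in\fC(\Qbar)$ let $C_P$ be the
fiber of $p$ through $P$, and put
\[
  H(P)=1+h(P).
\]
Thus $H(P)$ measures the pointed curve $(C_P,P)$. On any Jacobian over $\Qbar$
we write $|x|^2=\langle x,x\rangle$ for the N\'eron--Tate height attached to a
symmetric line bundle algebraically equivalent to $4\Theta$, where $\Theta$ is
a theta divisor. It does not depend on the choice of this bundle.

The gap principle that we prove, Proposition~\ref{prop:distance}(i), provides
$c=c(g)$ such that, for every $P\in\fC(\Qbar)$,
\begin{equation}\label{eq:gap}
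  H(P)\le c\,(1+|Q-P|^2)\quad\text{for all but at most $c$ points }
  Q\in C_P(\Qbar).
\end{equation}
In \cite[Proposition~7.1]{DGH21} the height of the curve takes the place of
$H(P)$, and some centers $P$ are excluded. Using the pointed curve has two
advantages. First, \eqref{eq:gap} also does the work of Mumford's inequality.
Second, it is uninformative only when $H(P)$ is bounded, and such points of
bounded degree are finite in number by Northcott's Theorem. A gap that grows
with the height of the center already appears in \cite[Theorem~1.1]{Yua21}.

\subsection{Non-degeneracy and the height inequality}

We derive \eqref{eq:gap} from a height inequality on a fibered power $X$ of a
family of curves. The plan is that of \cite{DGH21}, which continues
\cite{Hab09,Hab13,GH19}. If the Betti map is an immersion somewhere on $X$,
then $X$ is called non-degenerate, and multiplication by $N$ has large degree
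on it. Siu's criterion turns this into an inequality of Weil heights. Fixing
one large $N$, as in Masser's \cite[Appendix~C]{Zan12}, allows one to pass to
N\'eron--Tate heights. The B\'ezout argument in \S\ref{sec:distance} and the
ball packing in \S\ref{sec:count} are also adapted from \cite{DGH21} and
\cite{Rem00a}.

What is new, to our knowledge, is the proof of non-degeneracy in
\S\ref{sec:betti}. The statement itself is essentially a case of
\cite[Theorem~1.3]{Gao20a}. If it failed, some tangent vector of the base
would have a lift with stationary Betti coordinates at every point of one
curve. Differentiating this condition with respect to $\bar z$ gives
\[
  f(z)\wedge \dot\tau\,(\im\tau)^{-1}\overline{f(z)}=0,
\]
where $f$ is the canonical map of the curve and $\dot\tau$ is the derivative of
its period matrix. Since $z$ and $\bar z$ can be treated as independent
variables, this forces $\dot\tau=0$, and Torelli's Theorem applies.

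The other steps become shorter as well. A Lipschitz estimate replaces the
Betti form, and one effective divisor replaces the multiprojective
intersection computation of \cite[\S4]{DGH21}. We only ever work on a dense
open subset of the base, so no resolution of singularities is needed.

\subsection{General notation}\label{ss:notation}

We regard $\Qbar$ as a subfield of $\CC$. Products of projective spaces carry
the Segre embedding, under which heights add. If $V$ is locally closed in a
projective space and $\phi$ is a morphism from $V$ to a projective space, both
over $\Qbar$, then
\begin{equation}\label{eq:morphism}
  h(\phi(x))\ll 1+h(x)\quad\text{for all }x\in V(\Qbar).
\end{equation}
Indeed, $V$ is covered by finitely many open sets on which $\phi$ is given by
homogeneous polynomials.

In \S\S\ref{sec:betti}--\ref{sec:distance}, $S$ is a smooth, irreducible,
locally closed subvariety of $\fC_\Qbar$, and $m=\dim S$. To \emph{shrink} $S$
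is to replace it by a Zariski open dense subset. Implied constants may depend
on $S$ and on the embeddings chosen for it, but never on a point.

Let $\cC=S\times_\MM\fC$, and let $\cJ\to S$ be the Jacobian of this family of
curves. We embed $\cC$ in $\cJ$ by $(s,Q)\mapsto Q-s$. So the fiber of $\cC$
above $s$ is
\[
  \cC_s=C_s-s\subseteq\cJ_s=\jac(C_s).
\]
If $m\ge1$, we let $X\subseteq\cJ^{[m]}$ be the $m$-th fibered powers of $\cC$
and $\cJ$ over $S$. As $X\to S$ is smooth with connected fibers, $X$ is smooth
and irreducible, of dimension $q=2m$. Its points are written
$(s,x_1,\dots,x_m)$ with $x_i\in\cC_s$.

\section{Betti map and non-degeneracy}\label{sec:betti}

In this section we work over $\CC$ and assume $m\ge 1$. Over a small ball
$\Delta\subseteq S(\CC)$ choose a locally constant symplectic basis of the
first homology of the curves $C_s$. The normalized holomorphic differentials
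and the period matrix $\tau(s)$ depend holomorphically on $s\in\Delta$, and
\[
  \cJ_s(\CC)=\CC^g/(\ZZ^g+\tau(s)\ZZ^g).
\]
Replacing $\Delta$ by a smaller ball, we assume that $\tau$ has constant rank.
Fix $s_0\in\Delta$.

The \emph{Betti map} $\beta\colon\cJ_\Delta\to\RR^{2g}/\ZZ^{2g}$ sends the
class of $w=a+\tau(s)b$, with $a,b\in\RR^g$, to the class of $(a,b)$. It is
real analytic, it is a diffeomorphism on each fiber, and
$\beta\circ[N]=N\beta$. Applying it to each factor gives a map on
$\cJ^{[m]}_\Delta$ with the same properties, again denoted by $\beta$.

\begin{proposition}\label{prop:nondeg}
There is a point $\mathbf{x}\in X(\CC)$ above $s_0$ such that $\rmd\beta$ is
injective on the tangent space $T_{\mathbf{x}}X$.
\end{proposition}

We have $\rmd w=\rmd a+\tau\,\rmd b+(\rmd\tau)b$ and $b=(\im\tau)^{-1}\im w$.
As $a$ and $b$ are real, $\rmd a+\tau\,\rmd b$ vanishes on a tangent vector
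only if $\rmd a$ and $\rmd b$ do. So on $\cJ_\Delta$ the kernel of $\rmd\beta$
is given by
\begin{equation}\label{eq:kernel}
  \rmd w=(\rmd\tau)(\im\tau)^{-1}\im w .
\end{equation}
In particular, it is a complex subspace of each tangent space. This formula is
well known; see \cite[\S2]{DGH21}, and \cite{ACZ20} for the relation between
$\rmd\beta$ and the Kodaira--Spencer map.

For $x\in\cC_{s_0}(\CC)$ let $V_x\subseteq T_{s_0}S$ be the image of
$T_x\cC\cap\ker\rmd\beta$. It is a complex subspace.

\begin{lemma}\label{lem:key}
We have $\bigcap_{x\in\cC_{s_0}(\CC)}V_x=0$.
\end{lemma}

\begin{proof}
Recall that $s_0$ is a point of $\fC(\CC)$. Choose a holomorphic function $z$
near this point, with $z(s_0)=0$, such that $(p,z)$ identifies a neighborhood
of $s_0$ in $\fC(\CC)$ with the product of an open subset of $\MM(\CC)$ and a
disc. For $s\in\Delta$ near $s_0$, write the vector of normalized
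differentials of $C_s$ as $f(s,z)\,\rmd z$. Then $(s,z)$ are local coordinates
on $\cC$, and the embedding $\cC\to\cJ$ is given by the holomorphic function
\[
  w(s,z)=\int_{z(s)}^{z}f(s,u)\,\rmd u\in\CC^g .
\]
Abbreviate $f(z)=f(s_0,z)$ and $w(z)=w(s_0,z)$. The components of $f$ are
linearly independent, so the derivatives $f^{(j)}(0)$, $j\ge0$, span $\CC^g$.
Moreover $f(0)\ne0$, as the canonical system has no base points.

Let $v$ lie in every $V_x$. Denote the derivative along $v$, with $z$ held
fixed, by a dot, and put $B=\dot\tau\,(\im\tau(s_0))^{-1}$. This matrix does
not depend on $z$. By \eqref{eq:kernel}, for each small $z$ there is
$\lambda\in\CC$ with $\dot w(z)+\lambda f(z)=B\im w(z)$. Therefore
\begin{equation}\label{eq:wedge}
  f(z)\wedge\bigl(\dot w(z)-B\im w(z)\bigr)=0
  \quad\text{in }\textstyle\bigwedge^2\CC^g .
\end{equation}
The functions $f$ and $\dot w$ are holomorphic, whereas
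$\partial_{\bar z}\im w=\frac{\sqrt{-1}}{2}\overline f$. So applying
$\partial_{\bar z}$ to \eqref{eq:wedge} yields $f\wedge B\overline f=0$.
Applying $\partial_z^j\partial_{\bar z}^k$ to this identity gives
\[
  f^{(j)}(0)\wedge B\overline{f^{(k)}(0)}=0\quad\text{for all }j,k\ge0 .
\]
Hence $u\wedge Bu'=0$ for all $u,u'\in\CC^g$. As $g\ge2$, we get $B=0$, that
is, $\dot\tau=0$.

Since $\tau$ has constant rank, $v$ is tangent to a connected submanifold of
$\Delta$ on which $\tau$ is constant. By Torelli's Theorem the corresponding
curves are all isomorphic. A curve has only finitely many level structures, so
$p$ is constant on this submanifold, and hence so is $f(s,\cdot)$. It follows
that $\rmd p(v)=0$ and $\dot w(z)=-\rmd z(v)f(0)$. Now \eqref{eq:wedge} reads
$\rmd z(v)\,f(z)\wedge f(0)=0$. The values of $f$ span $\CC^g$ and
$f(0)\neq0$, so $\rmd z(v)=0$. Together with $\rmd p(v)=0$ this gives $v=0$.
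\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
As $\dim T_{s_0}S=m$, the lemma provides $x_1,\dots,x_m$, not necessarily
distinct, with $V_{x_1}\cap\dots\cap V_{x_m}=0$. Take
$\mathbf{x}=(s_0,x_1,\dots,x_m)$. If $\xi\in T_{\mathbf{x}}X$ and
$\rmd\beta(\xi)=0$, then the image of $\xi$ in $T_{s_0}S$ lies in each
$V_{x_i}$, and so it is zero. Thus $\xi$ is tangent to a fiber of $\cJ^{[m]}$.
There $\beta$ is a diffeomorphism, so $\xi=0$.
\end{proof}

\section{Setup for the height inequality}\label{sec:setup}

We now choose projective coordinates on $\cJ$. Part (iii) below is the generic
case of the Silverman--Tate Theorem~\cite{Sil83}; we include the usual short
proof. For $x\in\cJ_s(\Qbar)$, the symbol $h(x)$ means the height of $x$ in
$\PP^n$.

\begin{lemma}\label{lem:setup}
After shrinking $S$, there is a closed immersion $\cJ\subseteq S\times\PP^n$
over $S$, where $n=4^g-1$, with the following properties.
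\begin{enumerate}
\item[(i)] Each $\cJ_s$ is embedded, as a projectively normal variety, by a
basis of the sections of a symmetric line bundle algebraically equivalent to
$4\Theta$. In particular, $\deg\cC_s=4g$.
\item[(ii)] There is an integer $e\ge 0$ such that, for every power $N$ of
$2$, the map $[N]$ is given by bihomogeneous forms without common zero on
$\cJ$, of degree $N^2$ in $x\in\PP^n$ and at most $eN^2$ in $s\in\PP^r$.
\item[(iii)] We have $\bigl|h(x)-|x|^2\bigr|\ll H(s)$ for all $s\in S(\Qbar)$
and $x\in\cJ_s(\Qbar)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\Qbar(S)$, let $\Theta\subseteq\cJ_K$ be the sum of $g-1$ copies of
$\cC_K$, and let $L=\mathcal O(2\Theta+2[-1]^*\Theta)$. This bundle is
symmetric, and over $\overline K$ it is the fourth power of an ample bundle.
So it embeds $\cJ_K$ in $\PP^n_K$ as a projectively normal variety
\cite[Theorem~7.3.1]{BL04}. Spreading out gives (i).

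As $[2]^*L\cong L^{\otimes4}$, the map $[2]$ is given by quartic forms
$\Phi_0,\dots,\Phi_n\in K[T_0,\dots,T_n]$ without common zero on $\cJ_K$. We
apply the Nullstellensatz, clear denominators, and shrink $S$. Then the
$\Phi_i(s,T)$ are forms over $\Qbar$ of some bidegree $(e,4)$, they give $[2]$
on all of $\cJ$, and there are bihomogeneous identities
\[
  a(s)\,T_j^{\,l}=\sum_i\Psi_{ij}(s,T)\,\Phi_i(s,T)\quad\text{on }\cJ
  \qquad(0\le j\le n),
\]
where $a$ has no zero on $S$. The $k$-th iterate of $(\Phi_0,\dots,\Phi_n)$
has bidegree $(e(4^k-1)/3,\,4^k)$, which proves (ii).

The triangle inequality gives $h(2x)\le4h(x)+O(H(s))$. The displayed
identities and the product formula give $4h(x)\le h(2x)+O(H(s))$. We apply
both bounds to the points $2^kx$ in the telescoping series
\[
  |x|^2-h(x)=\sum_{k\ge0}4^{-k-1}\bigl(h(2^{k+1}x)-4h(2^kx)\bigr)
\]
and obtain (iii).
\end{proof}

\section{Intersection theory and proof of the height inequality}
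\label{sec:height}

Let $S$ be as in Lemma~\ref{lem:setup}, with $m\ge1$. This section is devoted
to the following inequality.

\begin{proposition}\label{prop:height}
There is a Zariski open dense subset $U\subseteq X$ such that
\[
  H(s)\ll 1+|x_1|^2+\dots+|x_m|^2
  \quad\text{for all }(s,x_1,\dots,x_m)\in U(\Qbar).
\]
\end{proposition}

We have $X\subseteq\cJ^{[m]}\subseteq\PP^r\times(\PP^n)^m\subseteq\PP^\nu$ by
the Segre embedding. Let $\omega$ be the Fubini--Study form representing the
hyperplane class of $\PP^\nu$, and let $\overline X$ be the Zariski closure of
$X$. Recall that $q=\dim X$.

\subsection{A lower bound for the volume}

\begin{lemma}\label{lem:volume}
There is $\kappa>0$ such that $\int_{X(\CC)}[N]^*\omega^{q}\ge\kappa N^{2q}$
for all $N\ge1$.
\end{lemma}

\begin{proof}
We use the metric of $\omega$ on $\cJ^{[m]}$ and the flat metric on the target
of $\beta$. Let $\Delta'\subseteq\Delta$ be a compact neighborhood of $s_0$.
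The part of $\cJ^{[m]}(\CC)$ above $\Delta'$ is compact and stable under
$[N]$. So there is $\mu>0$ with $\|\rmd\beta(\eta)\|\le\mu\|\eta\|$ for all
tangent vectors $\eta$ of $\cJ^{[m]}$ at points above $\Delta'$. By
Proposition~\ref{prop:nondeg}, after increasing $\mu$, there is a non-empty
open set $W\subseteq X(\CC)$ above $\Delta'$ such that
$\|\xi\|\le\mu\|\rmd\beta(\xi)\|$ for all $\xi$ tangent to $W$. For such
$\xi$,
\[
  N\|\xi\|\le\mu\|N\rmd\beta(\xi)\|=\mu\|\rmd\beta(\rmd[N]\xi)\|
  \le\mu^2\|\rmd[N]\xi\| .
\]
Thus $[N]^*\omega\ge\mu^{-4}N^2\omega$ on $W$. As $[N]^*\omega\ge0$ on all of
$X(\CC)$, the lemma holds with $\kappa=\mu^{-4q}\int_W\omega^q$.
\end{proof}

\subsection{From volume to height}

Siu's criterion \cite[Theorem~2.2.15]{Laz04} reads as follows. If $E$ and $E'$
are nef $\QQ$-Cartier divisors on an irreducible projective variety of
dimension $q$, and $(E^q)>q\,(E^{q-1}\cdot E')$, then $E-E'$ is big.

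\begin{lemma}\label{lem:siu}
There is $\delta>0$ with the following property. For every power $N$ of $2$
there are a Zariski open dense $U_N\subseteq X$ and a constant $c_N$ with
\[
  h([N]\mathbf{x})\ge\delta N^2h(\mathbf{x})-c_N
  \quad\text{for all }\mathbf{x}\in U_N(\Qbar).
\]
\end{lemma}

\begin{proof}
Put $D=(1+me)N^2$. By Lemma~\ref{lem:setup}(ii), the Segre coordinates of
$[N]\mathbf{x}$ are multihomogeneous forms of degree at most $D$ in each of
$s,x_1,\dots,x_m$. Multiply them by a monomial that does not vanish
identically on $X$, so as to make all these degrees equal to $D$. Then
$[N]\colon X\to\PP^\nu$ is given on a dense open set by forms
$\phi_0,\dots,\phi_\nu$ of degree $D$ on $\PP^\nu$.

Let $Z\subseteq\PP^\nu\times\PP^\nu$ be the closure of the graph of $[N]|_X$,
with coordinates $(\mathbf{x},\mathbf{y})$. Let $A_1$ and $A_2$ be the
pull-backs to $Z$ of the two hyperplane classes. They are nef, and
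\[
  (A_1^q)=\deg\overline X,\qquad
  (A_2^q)=\int_{X(\CC)}[N]^*\omega^q\ge\kappa N^{2q}.
\]
On $Z$ we have
$\phi_i(\mathbf{x})\mathbf{y}_j=\phi_j(\mathbf{x})\mathbf{y}_i$. So the
quotients $\phi_i(\mathbf{x})/\mathbf{y}_i$ glue to a non-zero global section
of $DA_1-A_2$. An effective divisor meets a product of nef classes
non-negatively, whence
\[
  (A_1\cdot A_2^{q-1})\le D\,(A_1^2\cdot A_2^{q-2})\le\dots\le
  D^{q-1}(A_1^q)=(1+me)^{q-1}N^{2q-2}\deg\overline X .
\]
Fix a rational $\delta>0$ with $q\delta(1+me)^{q-1}\deg\overline X<\kappa$; it
does not depend on $N$. By Siu's criterion $A_2-\delta N^2A_1$ is big, so a
positive multiple of it has a non-zero section over $\Qbar$. The associated
height is bounded from below outside the zero locus of this section
\cite[\S2.3]{BG06}. This is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Let $\mathbf{x}=(s,x_1,\dots,x_m)\in U_N(\Qbar)$. Then
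$h(\mathbf{x})\ge h(s)$. Lemmas~\ref{lem:siu} and~\ref{lem:setup}(iii) give
\[
  \delta N^2h(s)-c_N\le h([N]\mathbf{x})=h(s)+\sum_{i=1}^mh(Nx_i)
  \le N^2\sum_{i=1}^m|x_i|^2+c_0H(s),
\]
where $c_0$ does not depend on $N$. Fix a power $N$ of $2$ with
$\delta N^2\ge c_0+1$, and take $U=U_N$.
\end{proof}

\section{N\'eron--Tate distance on pointed curves}\label{sec:distance}

The next proposition collects everything that is needed for counting. We use
the notation of \S\ref{ss:pointed}.

\begin{proposition}\label{prop:distance}
There is $c=c(g)\ge2$ such that the following hold for every
$P\in\fC(\Qbar)$.
\begin{enumerate}
\item[(i)] All but at most $c$ points $Q\in C_P(\Qbar)$ satisfy
$H(P)\le c\,(1+|Q-P|^2)$.
\item[(ii)] All $Q\in C_P(\Qbar)$ satisfy $|Q-P|^2\le c\,(H(P)+H(Q))$.
\item[(iii)] If $x,y\in C_P(\Qbar)-P$ satisfy $|x|^2>cH(P)$ and
$\langle x,y\rangle\ge(1-1/c)|x||y|$, then $|y|\le c|x|$.
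\end{enumerate}
\end{proposition}

Part (iii) is Vojta's inequality in a family; compare \cite{dD97}. We deduce
it from R\'emond's version, which we now state.

Let $A\subseteq\PP^n$ be an abelian variety over $\Qbar$, embedded as a
projectively normal variety by a basis $\xi_0,\dots,\xi_n$ of the sections of
a symmetric very ample line bundle $L$. Let $|\cdot|^2$ be the N\'eron--Tate
height of $L$, and let $c_{\mathrm{NT}}$ be an upper bound for
$\bigl|h(x)-|x|^2\bigr|$ on $A(\Qbar)$. Put $\sigma(x,y)=(x+y,x-y)$. There is
an isomorphism $\sigma^*(L\boxtimes L)\cong(L\boxtimes L)^{\otimes2}$. By
projective normality, it carries the sections $\sigma^*(\xi_i\boxtimes\xi_j)$
to the restrictions of forms of bidegree $(2,2)$. We choose such a family of
\emph{addition forms}, and let $h_1$ be the height of the projective point
formed by all their coefficients. Finally, for an irreducible curve
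$Y\subseteq A$ let $h(Y)$ be the Weil height of its Chow form. The other usual
normalizations of $h(Y)$ differ from this one by an amount bounded in terms of
$n$ and $\deg Y$ \cite[\S4.3]{BGS94}.

\begin{theorem}[Vojta, R\'emond]\label{thm:vojta}
Suppose $Y$ is not a translate of an abelian subvariety of $A$. There is
$\gamma\ge1$, depending only on $n$ and $\deg Y$, such that any
$x,y\in Y(\Qbar)$ with $\langle x,y\rangle\ge(1-1/\gamma)|x||y|$ and
$|y|\ge\gamma|x|$ satisfy
\[
  |x|^2\le\gamma\max\{1,h(Y),h_1,c_{\mathrm{NT}}\}.
\]
\end{theorem}

This is the case of curves of \cite[Th\'eor\`eme~1.2]{Rem00b}, where $h_1$ is
defined in \S5. It is restated in \cite[Theorem~2.1]{DGH19}; see
\cite[\S8]{DGH21} for the remark that $h_1$ must involve both addition and
subtraction.

\begin{proof}[Proof of Proposition~\ref{prop:distance}]
Each assertion remains true when $c$ is increased. So by Noetherian induction
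on $\fC$ it suffices to take $S$ as in \S\ref{ss:notation}, and to find a
constant that works for all $P=s$ in a dense open subset of $S$. In
particular, we may assume that $S$ is as in Lemma~\ref{lem:setup}.

(i) If $S$ is a single point $s$, take $c\ge H(s)$. Otherwise let $U$ be as in
Proposition~\ref{prop:height}. Choose a form $G$ on $\PP^\nu$ that vanishes on
$X\setminus U$ but not on all of $X$. After shrinking $S$, it does not vanish
identically on any fiber $X_s=\cC_s^m$.

Let $s\in S(\Qbar)$, and let $\Sigma\subseteq\cC_s(\Qbar)$ have more than
$4g\deg G$ elements. Start with a point $(x_1,\dots,x_m)\in\cC_s^m(\Qbar)$ at
which $G\ne0$. As a function of $x_1$ alone, $G$ has at most $4g\deg G$ zeros
on $\cC_s$, by B\'ezout's Theorem. So we can move $x_1$ into $\Sigma$ while
keeping $G\neq0$. Doing the same with $x_2,\dots,x_m$ in turn, we reach a
point of $\Sigma^m$ that lies in $U$. By Proposition~\ref{prop:height}, some
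$x\in\Sigma$ satisfies $H(s)\le c\,(1+|x|^2)$, with $c$ independent of $s$ and
$\Sigma$. Hence at most $4g\deg G$ points of $\cC_s(\Qbar)$ violate this
inequality.

(ii) Apply \eqref{eq:morphism} to the morphism $S\times_\MM\fC\to\PP^n$ given
by $(s,Q)\mapsto Q-s$, and then use Lemma~\ref{lem:setup}(iii).

(iii) Over $K=\Qbar(S)$ choose a Chow form of $\cC_K$ and addition forms for
$\cJ_K$. After shrinking $S$, they specialize at every $s$ to a Chow form of
$\cC_s$ and to addition forms for $\cJ_s$. Their coefficients define two
morphisms from $S$ to projective spaces. So for $A=\cJ_s$ and $Y=\cC_s$ we get
\[
  \max\{1,h(Y),h_1,c_{\mathrm{NT}}\}\ll H(s)
\]
from \eqref{eq:morphism} and Lemma~\ref{lem:setup}(iii). The curve $Y$ has
degree $4g$ and genus $g\ge2$, so the claim follows from
Theorem~\ref{thm:vojta}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:finiterank}}
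\label{sec:count}

Both theorems follow from a single count. Let $c$ be the constant of
Proposition~\ref{prop:distance}, and put $c_2=(1+2c)(1+4c^2)$.

\begin{proposition}\label{prop:count}
Let $C$ be the fiber of $p$ above a point of $\MM(\Qbar)$, let
$P_0\in C(\Qbar)$, and let $\Gamma\subseteq\jac(C)(\Qbar)$ be a subgroup of
finite rank $\rho$. Then
\[
  \#\{P\in C(\Qbar): P-P_0\in\Gamma\text{ and }H(P)\ge2c\}\le c_2^{1+\rho}.
\]
\end{proposition}

\begin{proof}
The norm $|\cdot|$ makes $\Gamma\otimes\RR$ a Euclidean space of dimension
$\rho$. In this space, a subset of a closed ball of radius $R$ is covered by
at most $(1+2R/\epsilon)^\rho$ open balls of radius $\epsilon$ with centers in
the subset. To see this, take a maximal family of its points at mutual
distances at least $\epsilon$, and compare volumes.

Let $\Sigma$ be a non-empty finite subset of the set to be counted. Choose
$O\in\Sigma$ with $H(O)$ minimal. For $P\in\Sigma$ we have $P-O\in\Gamma$, and
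we put
\[
  \ell(P)=\max\{\ell_0,|P-O|\},\qquad\text{where }\ell_0=(2cH(O))^{1/2}.
\]
Proposition~\ref{prop:distance}(ii) and the choice of $O$ give
$\ell(P)^2\le2cH(P)$. By Proposition~\ref{prop:distance}(i), and as
$H(P)\ge2c$, all but at most $c$ points $Q\in\Sigma$ satisfy
\begin{equation}\label{eq:separation}
  |Q-P|^2\ge\frac{H(P)}{c}-1\ge\frac{H(P)}{2c}\ge\frac{\ell(P)^2}{4c^2}.
\end{equation}

Call a subset of $\Sigma$ \emph{narrow} if there is $t>0$ with
$t\le\ell(P)\le ct$ for all its elements $P$. The corresponding vectors $P-O$
lie in a ball of radius $ct$. So they are covered by at most $(1+4c^2)^\rho$
open balls of radius $t/(2c)$ centered at some of them. By
\eqref{eq:separation} each of these balls accounts for at most $c$ points of
$\Sigma$. Hence a narrow set has at most $c(1+4c^2)^\rho$ elements.

The points with $|P-O|\le\ell_0$ form a narrow set. For the other points,
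cover the unit vectors $(P-O)/|P-O|$ by at most $(1+2c)^\rho$ balls of radius
$1/c$, and sort the points into classes accordingly. Two unit vectors in the
same ball have inner product at least $1-2/c^2\ge1-1/c$. In a given class let
$P$ be a point for which $t=|P-O|$ is minimal. Then $t^2>\ell_0^2>cH(O)$.
Proposition~\ref{prop:distance}(iii), applied at the point $O$, shows that
$|Q-O|\le ct$ for all $Q$ in the class. So each class is narrow, and
\[
  \#\Sigma\le\bigl(1+(1+2c)^\rho\bigr)\,c\,(1+4c^2)^\rho
  \le 2c\,c_2^{\rho}\le c_2^{1+\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $F\subseteq\Qbar$ and that there is a point $P_0\in C(F)$.
Let $F'$ be the field generated over $F$ by the $3$-torsion of $\jac(C)$. It
contains $\zeta_3$, and $[F':\QQ]\le3^{4g^2}d$. Over $F'$ the curve acquires a
symplectic level-$3$-structure. As $\MM$ is a fine moduli space, $C_{F'}$ is
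isomorphic to the fiber of $p$ above a point of $\MM(F')$. This identifies
$C(F)$ with a subset of $\fC(F')\subseteq\PP^r(F')$.

By Proposition~\ref{prop:count} with $\Gamma=\jac(C)(F)$, at most
$c_2^{1+\rho}$ points $P\in C(F)$ have $H(P)\ge2c$. The others are points of
$\PP^r$ of height less than $2c$ and of degree at most $3^{4g^2}d$. By
Northcott's Theorem their number is at most a constant $c_3=c_3(g,d)$.
Therefore
\[
  \#C(F)\le c_2^{1+\rho}+c_3\le(c_2+c_3)^{1+\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finiterank}]
The map $P\mapsto\iota([\jac(C_P)])$ is a morphism on $\fC$. So by
\eqref{eq:morphism} there is $c_4=c_4(g,\iota)\ge1$ with
$h(\iota([\jac(C_P)]))\le c_4H(P)$ for all $P\in\fC(\Qbar)$. Put $c_1=2cc_4$,
and identify $C$ with a fiber of $p$. If $h(\iota([\jac(C)]))\ge c_1$, then
every $P\in C(\Qbar)$ has $H(P)\ge2c$, and Proposition~\ref{prop:count} gives
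the theorem.
\end{proof}

\end{document}
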